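\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\km}{\,\mathrm{km}}
\newcommand{\gcc}{\,\mathrm{g\,cm^{-3}}}

\begin{document}

\title{Constraints on nucleon coupled ultralight axions from free fall in orbit and the perihelion precession of Mercury}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultralight axion with a CP conserving coupling to the nucleon mass can become unstable inside the Sun or the Earth, which then carry long range axion hair. Stellar and nuclear arguments exclude this when the coupling has QCD strength, but they fail when it is weak. We derive upper and lower bounds on the hair from the nonlinear field equation, for any coupling strength and any non-increasing density profile. The hair of the Sun keeps that of the Earth finite even at the Earth's critical coupling. The MICROSCOPE result then gives $f_a<8.8\times10^{4}\GeV$ for the decay constant of an axion of mass $m_a\le10^{-18}\eV$ that is sourced by the Earth and not by the surrounding gas. When the hair is saturated the bound is $f_a<9.1\times10^{2}\GeV$. These limits are two and four orders of magnitude below the one previously quoted from the Shapiro time delay. They probe fractional shifts of the nucleon mass of order $10^{-20}$, and a weaker limit extends to $m_a=10^{-13}\eV$. If only the Sun is a source, the precession of Mercury gives $f_a<2.5\times10^{9}\GeV$ except near the solar threshold. We discuss the consequences for fuzzy dark matter.
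\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Fuzzy dark matter (FDM) consists of bosons light enough to behave as waves on galactic scales \cite{Hu}. The standard candidate is an axion with mass $m_a\sim10^{-22}\eV$ and decay constant $f_a\sim10^{17}\GeV$ \cite{Hui}. A light axion can also be detected when it is not the dark matter. Hook and Huang \cite{Hook} showed that a finite nucleon density can reverse the sign of the axion potential, so that a large body becomes a source of the field. The mechanism is a form of spontaneous scalarization \cite{DEF}.

Poddar \cite{Poddar} applied it to the Sun and the Earth. Giving each body a saturated charge proportional to $f_a$ times its radius, that work obtained $f_a\lesssim9.85\times10^{6}\GeV$ for $m_a\lesssim10^{-18}\eV$ from the Shapiro time delay. The saturated charge does not depend on the strength of the nucleon coupling. A limit of this kind therefore applies to any axion that the two bodies source.

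This generality matters because the other limits need a large coupling. For an axion coupled to gluons, sourcing by the Earth or the Sun is excluded by nuclear physics and solar neutrinos \cite{Hook}, and white dwarfs and neutron star binaries reach larger $f_a$ \cite{Balkin,Zhang,Yin}. Bartnick \textit{et al.} \cite{Bartnick} extended the white dwarf analysis to general quadratic couplings and discussed sourcing in the Sun and the Earth. Their white dwarf bounds also need a sizeable change of the fermion masses. Delaunay \textit{et al.} \cite{Delaunay} constructed technically natural models in which this change is tiny, noted that a sourced field could then surround the Earth, and left its analysis open.

Satellite data have been used in two related settings. Refs.~\cite{Hees,Burrage} constrain quadratic couplings with a signal proportional to an assumed dark matter density. Banerjee, Mukherjee and Stelzl \cite{Banerjee}, in the work closest to ours, study a compact scalar with a \textit{linear} coupling and compute the MICROSCOPE signal of a saturated Earth. Their field is sourced at any density, and they explicitly leave out the CP conserving phases. In the CP conserving case there is a threshold, at which the hair of an isolated body vanishes.

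Here we treat the CP conserving case with arbitrary coupling strength, without assuming a dark matter background. We prove a lower bound on the hair that holds from saturation down to the threshold. We then show that the solar hair removes the blind spot at the terrestrial threshold, and we constrain the range in which only the Sun is a source. We also find that the Shapiro delay cannot by itself reach the limit of Ref.~\cite{Poddar}.

Sec.~\ref{sec2} derives the bounds on the profile and Sec.~\ref{sec3} applies them to the Sun and the Earth. Secs.~\ref{sec4}, \ref{sec5} and \ref{sec6} treat light propagation, free fall and perihelion precession. The limits are obtained in Sec.~\ref{sec7} and applied to FDM in Sec.~\ref{sec8}. Sec.~\ref{sec9} contains our conclusions.

We set $\hbar=c=1$, so that $1\km=5.068\times10^{18}\GeV^{-1}$ and $1\gcc=4.31\times10^{-18}\GeV^4$. We use $R_\odot=6.957\times10^5\km$, $R_\oplus=6371\km$, $GM_\odot=1.477\km$ and $GM_\oplus=4.435\times10^{-6}\km$. Experimental limits are taken at $2\sigma$.

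\section{The axion profile of a celestial body for arbitrary coupling}
\label{sec2}

In terms of $\theta=a/f_a$, the Lagrangian is
\begin{equation}
\mathcal L=\tfrac12f_a^2(\partial\theta)^2-m_a^2f_a^2\,v(\theta)-m_N\,[1-\kappa\,u(\theta)]\,\bar NN .
\label{eq:L}
\end{equation}
The coupling $\kappa>0$ is a free parameter. The functions $u$ and $v$ are smooth, even and $2\pi$ periodic, and both behave as $\theta^2/2$ at small $\theta$. We further assume
\begin{equation}
\sin\theta\le u'(\theta)\le\theta,\qquad 0\le v'(\theta)\le\theta\qquad(0\le\theta\le\pi).
\label{eq:shape}
\end{equation}
This covers $u=v=1-\cos\theta$. It also covers the light QCD axion \cite{Hook}, for which $u'=v'=\sin\theta/\sqrt{1-\xi\sin^2(\theta/2)}$ with $\xi=4m_um_d/(m_u+m_d)^2$. In that case $\kappa=\xi\sigma_N/4m_N\simeq0.014$, where $\sigma_N\simeq59\,$MeV is the nucleon sigma term.

In matter of density $\rho=m_Nn_N$, a static field obeys
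\begin{equation}
\nabla^2\theta=m_a^2v'(\theta)-\frac{\rho}{\Lambda^2}\,u'(\theta),\qquad \Lambda\equiv\frac{f_a}{\sqrt\kappa}.
\label{eq:eom}
\end{equation}
The profile depends on $f_a$ and $\kappa$ only through $\Lambda$, whereas forces are proportional to $\kappa=f_a^2/\Lambda^2$. This is why a null experiment gives an upper bound on $f_a$.

Consider a spherical body of radius $R$, with non-increasing density and central density $\rho_c$. The solution $\theta=0$ is unstable exactly when $\Lambda<\Lambda_*$, where
\begin{equation}
\Lambda_*^2=\max_{\psi}\frac{\int\rho\,\psi^2\,d^3x}{\int(|\nabla\psi|^2+m_a^2\psi^2)\,d^3x}.
\label{eq:crit}
\end{equation}
We define $x=\Lambda_*/\Lambda$ and call the body a source if $x>1$. The maximizing function is positive and radial. We normalize it by $\psi(0)=1$, and it satisfies
\begin{equation}
(-\nabla^2+m_a^2)\psi=\rho\,\psi/\Lambda_*^2 .
\label{eq:psi}
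\end{equation}

Distant bodies produce a locally uniform field $\theta_0$, with $0\le\theta_0<\pi/2$. We include it through the boundary condition $\theta\to\theta_0$ when the axion mass is negligible on the scale of the body. Thus in this section either $m_a=0$ or $\theta_0=0$.

We assume that the field has relaxed to its state of lowest energy. Replacing $\theta$ by its distance to the nearest multiple of $2\pi$ leaves the energy unchanged, so we may take $0\le\theta\le\pi$. The energy is the angular average of the energies of the radial profiles along each ray, plus a non-negative angular gradient term. The ground state is therefore radial. It is not constant if $x>1$ or $\theta_0>0$, and we assume one of these conditions.

To bound the hair $y=\theta-\theta_0$, we first need two properties of $\psi$. The derivative $(r^2\psi')'=(m_a^2-\rho/\Lambda_*^2)r^2\psi$ changes sign at most once, from negative to positive. Since $r^2\psi'$ vanishes at the centre and is negative outside the body, it is never positive. Hence
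\begin{equation}
0<\psi\le1 .
\label{eq:psi1}
\end{equation}

Next put $\chi=r\psi$ and $k^2=\rho_c/\Lambda_*^2$. Eq.~(\ref{eq:psi}) gives
\begin{align}
(\chi'^2+k^2\chi^2)'&=2\chi\chi'\,(k^2+m_a^2-\rho/\Lambda_*^2),\label{eq:sonin}\\
\big[e^{-m_ar}(\chi'+m_a\chi)\big]'&=-e^{-m_ar}\rho\,\chi/\Lambda_*^2 .\label{eq:flux}
\end{align}
We have $\chi(0)=0$, $\chi'(0)=1$ and $\chi'(R)=-m_a\chi(R)\le0$, so $\chi'$ has a first zero $r_1\le R$. The right side of Eq.~(\ref{eq:sonin}) is non-negative up to $r_1$, which gives $\chi(r_1)\ge1/k$. The bracket in Eq.~(\ref{eq:flux}) is non-increasing and vanishes outside the body. It is therefore non-negative, and $e^{m_ar}\chi$ is non-decreasing. It follows that
\begin{equation}
\psi(r)\ge\frac{\Lambda_*}{\sqrt{\rho_c}}\,\frac{e^{-m_ar}}{r}\qquad(r\ge R).
\label{eq:psi2}
\end{equation}

Now let $b$ be the root in $(0,\pi-\theta_0)$ of
\begin{equation}
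b=x^2\sin(\theta_0+b).
\label{eq:b}
\end{equation}
By strict concavity of the sine, this root is unique and increases with $x$, and
\begin{equation}
x^2\sin(\theta_0+s)>s\qquad(0<s<b).
\label{eq:concave}
\end{equation}
A proposed lower bound on $b$ can thus be checked by substitution.

We show that $y\ge b\psi$ by the sweeping argument for elliptic equations \cite{Sattinger}. From Eqs.~(\ref{eq:shape}) and (\ref{eq:eom}) and $m_a\theta_0=0$,
\begin{equation}
(-\nabla^2+m_a^2)\,y=m_a^2[\theta-v'(\theta)]+\frac{\rho}{\Lambda^2}u'(\theta)\ge\frac{\rho}{\Lambda^2}\sin\theta\ge0 .
\label{eq:super}
\end{equation}
Since $y$ vanishes at infinity and is not identically zero, the maximum principle gives $y>0$. Let $t>0$ be the minimum of $y/\psi$ over $r\le R$, attained at a point $P$, and put $h=y-t\psi$. Then
\begin{equation}
(-\nabla^2+m_a^2)\,h\ge\frac{\rho}{\Lambda_*^2}\big[x^2\sin\theta-t\psi\big].
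\label{eq:h}
\end{equation}
Inside the body $h\ge0$ by construction. Outside, the right side vanishes, so $h\ge0$ there too.

Suppose that $t<b$. At $P$ we have $\theta=\theta_0+t\psi$ with $0<t\psi<b$, by Eq.~(\ref{eq:psi1}). By Eq.~(\ref{eq:concave}), the bracket in Eq.~(\ref{eq:h}) is then positive in a neighbourhood of $P$. Since $h\ge0$ and $h(P)=0$, the strong maximum principle makes $h$ vanish throughout that neighbourhood. This contradicts Eq.~(\ref{eq:h}), because the neighbourhood contains matter. Hence $t\ge b$.

For the upper bound, note that $\nabla^2y=m_a^2v'(\theta)\ge0$ outside the body. Comparison with the harmonic function $(\pi-\theta_0)R/r$ bounds $y$ from above. The function $ry$ is then convex and bounded, and so non-increasing. Together with Eq.~(\ref{eq:psi2}), this proves that for $r\ge R$
\begin{equation}
\boxed{\;\frac{b\,\Lambda_*}{\sqrt{\rho_c}}\,\frac{e^{-m_ar}}{r}\le y(r)\le(\pi-\theta_0)\frac Rr,\qquad -y'(r)\ge\frac{y(r)}r .\;}
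\label{eq:main}
\end{equation}

The lower bound uses the field equation only through the inequality (\ref{eq:super}). It remains true if $\Lambda_*$, $\rho_c$ and $b$ are computed for any non-increasing density smaller than the actual one. In particular, additional matter cannot invalidate it.

\section{The Sun and the Earth as sources of axion hair}
\label{sec3}

For a uniform ball and $m_aR\ll1$, Eq.~(\ref{eq:psi}) gives $\Lambda_*=(2/\pi)R\sqrt\rho$. For a general body, let $\bar\rho(r)$ be the mean density inside any radius $r\le R$. Then
\begin{equation}
\frac2\pi\,r\sqrt{\bar\rho(r)}\le\Lambda_*\le\frac2\pi\,R\sqrt{\rho_c}.
\label{eq:bracket}
\end{equation}
The upper bound follows from $\rho\le\rho_c$ in Eq.~(\ref{eq:crit}) and holds for every $m_a$. For the lower bound, valid when $m_ar\ll1$, we use the mode of a uniform ball of radius $r$ as a trial function. Both $\rho$ and $\psi^2$ are non-increasing, so Chebyshev's inequality gives $\int\rho\psi^2\ge\bar\rho\int\psi^2$ over that ball.

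The Earth has $\bar\rho=5.51\gcc$ and $\rho_c<13.3\gcc$ \cite{PREM}. We count the atmosphere as part of it and take $R=6530\km$. The Sun has $\rho_c<160\gcc$, and more than $0.59\,M_\odot$ lies within $0.3R_\odot$ \cite{SSM}. The two critical scales therefore satisfy
\begin{equation}
1.0\times10^{14}\le\frac{\Lambda_\oplus}{\mathrm{GeV}}\le1.6\times10^{14},\qquad
7.7\times10^{15}\le\frac{\Lambda_\odot}{\mathrm{GeV}}\le6\times10^{16}.
\label{eq:scales}
\end{equation}

The Sun is thus far above its threshold whenever the Earth is near its own. To bound the solar field we use $\rho>0.15\gcc$ for $r<0.7R_\odot$ \cite{SSM}. This comparison ball has critical scale $1.26\times10^{15}\GeV$. Writing the distant solar field as $Q_\odot e^{-m_ar}/r$, Eq.~(\ref{eq:main}) gives $Q_\odot\ge(2/\pi)\,b\times0.7R_\odot$, or
\begin{equation}
Q_\odot\ge\begin{cases}
0.707\,R_\odot, & \Lambda\le10^{15}\GeV\quad(b\ge1.587),\\
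1.32\,R_\odot, & \Lambda\le3\times10^{14}\GeV\quad(b\ge2.97).
\end{cases}
\label{eq:Qsun}
\end{equation}
Evaluating the second line at the Earth's aphelion, $1.521\times10^8\km$, we find
\begin{equation}
2.7\times10^{-3}\le\theta_0\le0.05\qquad(m_a\le10^{-18}\eV,\ \Lambda\le3\times10^{14}\GeV).
\label{eq:theta0}
\end{equation}
The upper limit exceeds the sum of $\pi R/r$ over the Sun, the Moon and the planets.

For these masses $m_aR_\oplus<4\times10^{-5}$, and we neglect $m_a$ near the Earth. For larger masses we quote limits only when $x_\oplus\ge1.2$. There $\theta_0$ changes $b$ by less than $2\%$, and we set $\theta_0=0$.

The hair can be lost if $\Lambda$ is too small. If the interstellar gas or the solar wind is itself a source, then $\theta\simeq\pi$ throughout the solar system and the gradients disappear. We therefore work in the range
\begin{equation}
m_a\ge10^{-22}\eV,\qquad \Lambda\ge\max\Big\{10^{9}\GeV,\ 10^{11}\GeV\times\frac{10^{-22}\eV}{m_a}\Big\}.
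\label{eq:window}
\end{equation}
Here $m_a^2\Lambda^2>2\times10^{-23}\gcc$, which exceeds the local interstellar density, and the range $1/m_a$ is shorter than the distance to the nearest star.

Other dilute matter shifts $\theta$ by at most about $\Lambda^{-2}\int\rho\,d^3x'/4\pi|\mathbf x-\mathbf x'|$. At $\Lambda=10^9\GeV$ this is of order $10^{-3}$ for the corona and solar wind, $10^{-4}$ for the air beyond $6530\km$, and $10^{-5}$ for a metre sized spacecraft. We neglect these shifts and the per cent level effect of the Earth's oblateness.

\section{Light bending and Shapiro time delay in the presence of axion hair}
\label{sec4}

The photon has no $\theta$ dependent mass in Eq.~(\ref{eq:L}). A term $\theta F\tilde F$ would only rotate its polarization in the geometrical optics limit. Light therefore follows null geodesics. The axion energy outside the Sun is at most about $2\pi^3f_a^2R_\odot=2\times10^{-31}(f_a/\mathrm{GeV})^2M_\odot$, which is negligible. The deflection and the delay thus take their general relativistic values, proportional to $GM_\odot$.

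The axion enters through the calibration of $GM_\odot$. Two bodies with exterior fields $Q_1/r$ and $Q_2/r$ attract with a force $4\pi f_a^2Q_1Q_2/r^2$. The Earth's orbit therefore measures $GM_\odot(1+\alpha)$, and $Q\le\pi R$ gives
\begin{equation}
\alpha\le\frac{4\pi^3f_a^2R_\odot R_\oplus}{GM_\odot M_\oplus}\simeq6\times10^{-22}\Big(\frac{f_a}{\mathrm{GeV}}\Big)^2 .
\label{eq:alpha}
\end{equation}
With this calibration the apparent post-Newtonian parameter obeys $(1+\gamma)/2=1/(1+\alpha)$, so $\gamma-1\simeq-2\alpha$.

The Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini} is then sensitive only to $f_a\gtrsim10^8\GeV$. At $f_a=9.85\times10^6\GeV$ the effect is about $200$ times smaller than the error. The greater sensitivity found in Ref.~\cite{Poddar} arises from inserting the Sun--Earth potential per unit Earth mass into the radial equation of the photon, which does not follow from Eq.~(\ref{eq:L}). A stronger limit needs probes that contain nucleons.

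\section{Differential free fall due to the axion hair of the Earth}
\label{sec5}

A small body with baryon number $B$ has mass $M-\kappa Bm_Nu(\theta)$. Its extra acceleration is $\kappa\zeta u'(\theta)\nabla\theta$, where $\zeta=Bm_N/M$. The titanium and platinum alloys of MICROSCOPE have $1.00105$ and $1.00026$ baryons per atomic mass unit \cite{Berge}, so $\Delta\zeta\simeq7.9\times10^{-4}$.

The orbit is nearly circular, with radius $r_M=7090\km$ and $\Phi\equiv GM_\oplus/r_M=6.26\times10^{-10}$. The axion force points towards the Earth and has constant magnitude, so it has the same time dependence as the signal that the mission searched for. The field induced by the spacecraft is static in the spacecraft frame and does not contribute at that frequency. From Eqs.~(\ref{eq:shape}) and (\ref{eq:main}), the E\"otv\"os parameter satisfies
\begin{equation}
|\eta|=\frac{\kappa\,\Delta\zeta}{\Phi}\,u'(\theta)\,r_M|y'|\ge\frac{\kappa\,\Delta\zeta}{\Phi}\,S,\qquad S\equiv y\sin(\theta_0+y),
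\label{eq:eta}
\end{equation}
with $y$ evaluated at $r_M$.

The factor $S$ vanishes both for a weak field and for $\theta=\pi$, so we need both sides of Eq.~(\ref{eq:main}). They give $y_-\le y\le y_+$, with
\begin{equation}
y_-=\frac{b\,\Lambda_\oplus\,e^{-m_ar_M}}{2.72\times10^{14}\GeV},\qquad y_+=0.921\,(\pi-\theta_0).
\label{eq:ypm}
\end{equation}
The function $\ln S$ is concave in $y$, so on any interval $S$ is smallest at an endpoint. For $\theta_0\le0.05$ we have $S>0.68$ at both $y=0.885$ and $y=y_+$, and hence everywhere between them. For $y<0.885$ we have instead $\sin(\theta_0+y)\ge0.86\,(\theta_0+y)$. In all cases,
\begin{equation}
S\ge\min\big\{0.68,\ 0.86\,y_-(y_-+\theta_0)\big\}.
\label{eq:S}
\end{equation}

\section{Perihelion precession due to the axion hair of the Sun}
\label{sec6}

Let $m_a\le10^{-18}\eV$ and $\Lambda\ge3\times10^{14}\GeV$. Eq.~(\ref{eq:bracket}), with $R=2440\km$ and $\rho_c<10\gcc$, puts the critical scale of Mercury below $5.2\times10^{13}\GeV$. The solar field along its orbit is below $0.06$. Mercury therefore responds linearly, to better than $1\%$. Its own induced field multiplies the force by a constant larger than one, and we conservatively drop this factor. The extra inward acceleration is then
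\begin{equation}
\delta g=\kappa\,\theta|\theta'|=\kappa Q_\odot^2\,\frac{(1+m_ar)\,e^{-2m_ar}}{r^3}.
\label{eq:dg}
\end{equation}
Because the charge of the planet is induced, this is an inverse cube force even for $m_a=0$.

Write the orbit as $r=p/(1+e\cos\nu)$, with $p=5.546\times10^7\km$. The Gauss equation for a radial perturbation, followed by an integration by parts, gives the advance per orbit
\begin{align}
\Delta\omega&=\frac1{GM_\odot e}\int_0^{2\pi}r^2\delta g\,\cos\nu\,d\nu
=-\frac1{GM_\odot p}\int_0^{2\pi}r^2\frac{d(r^2\delta g)}{dr}\sin^2\nu\,d\nu\nonumber\\
&=\frac{\kappa Q_\odot^2}{GM_\odot p}\int_0^{2\pi}W(m_ar)\sin^2\nu\,d\nu,\qquad W(z)=(1+2z+2z^2)\,e^{-2z}.
\end{align}
The function $W$ is decreasing and $m_ar\le0.354$ along the orbit, so $W\ge0.96$. Allowing for the nonlinear correction, we obtain
\begin{equation}
\Delta\omega\ge0.95\,\frac{\pi\kappa Q_\odot^2}{GM_\odot p}.
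\label{eq:omega}
\end{equation}

\section{Constraints on axion parameters from MICROSCOPE and Mercury ranging}
\label{sec7}

The final MICROSCOPE result is $\eta=[-1.5\pm2.3\,(\mathrm{stat})\pm1.5\,(\mathrm{syst})]\times10^{-15}$ \cite{Touboul}, so $|\eta|<7.0\times10^{-15}$. Eq.~(\ref{eq:eta}) gives
\begin{equation}
\kappa S<5.6\times10^{-21},\qquad f_a<7.5\times10^{-11}\,\Lambda/\sqrt S .
\label{eq:kS}
\end{equation}
Inserting Eqs.~(\ref{eq:ypm}) and (\ref{eq:S}), and using $y_-+\theta_0\ge y_-$, we find
\begin{equation}
\boxed{\;f_a<\max\Big\{9.1\times10^{-11}\,\Lambda,\ \ \frac{2.2\times10^{4}\GeV}{x_\oplus\,b}\,e^{m_ar_M}\Big\}.\;}
\label{eq:earth}
\end{equation}
The first entry is at most $1.5\times10^4\GeV/x_\oplus$, by Eq.~(\ref{eq:scales}). The exact value of $\Lambda_\oplus$ is therefore not needed.

For an isolated Earth $b\to0$ as $x_\oplus\to1$, and the limit would be lost. The solar field prevents this, in the same way that an external scalar field smooths the scalarization of a neutron star \cite{DEF}. At $x_\oplus=1$, put $s=\theta_0+b$. Eq.~(\ref{eq:b}) becomes $s-\sin s=\theta_0$, so $(6\theta_0)^{1/3}\le s<0.7$. Eq.~(\ref{eq:theta0}) then gives $b=\sin s\ge0.25$. Since $b$ increases with $x_\oplus$,
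\begin{equation}
f_a<8.8\times10^{4}\GeV\qquad\text{for all }x_\oplus\ge1,\quad m_a\le10^{-18}\eV .
\label{eq:uniform}
\end{equation}
By Eq.~(\ref{eq:alpha}) the Sun--Earth force then satisfies $\alpha<5\times10^{-12}$, compared with $4.12\times10^{-9}$ in Ref.~\cite{Poddar}.

The limit improves quickly above the threshold. For $x_\oplus\ge1.2$ we have $b\ge1.42$, so $f_a<1.3\times10^4\,e^{m_ar_M}\GeV$. For $\Lambda\le5\times10^{13}\GeV$ and $m_a\le10^{-18}\eV$ we have $x_\oplus\ge2$, $b\ge2.43$ and $y_->0.885$. Then $S\ge0.68$, and
\begin{equation}
\kappa<8.3\times10^{-21},\qquad f_a<9.1\times10^{2}\GeV\times\frac{\Lambda}{10^{13}\GeV}.
\label{eq:sat}
\end{equation}
The saturated charges of Ref.~\cite{Poddar} require $x_\oplus\gg1$, which we take to mean $\Lambda\le10^{13}\GeV$. There the limit on $f_a$ improves by at least a factor of $10^4$.

The normalization can be checked against Ref.~\cite{Banerjee}. For $m_a=0$ the linear coupling studied there is equivalent to $\theta_0=\pi/2$, and a saturated Earth without atmosphere has $S\simeq0.23$. With their $|\eta|<5.5\times10^{-15}$, Eq.~(\ref{eq:eta}) gives $\kappa<1.9\times10^{-20}$. Their limit on the nucleon coupling, $d_{m_N}\lesssim6$ at $f=10\,$MeV, corresponds to $\kappa=d_{m_N}f/\sqrt2M_{\rm Pl}\lesssim1.8\times10^{-20}$.

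MICROSCOPE remains useful when the Earth is somewhat below its threshold, because the Sun induces a terrestrial charge. For $m_a\le10^{-18}\eV$ and $\Lambda_\oplus<\Lambda\le3\times10^{14}\GeV$ we have $x_\oplus\ge1/3$ and $b\ge x_\oplus^2\sin\theta_0$. Hence $y_-\ge1.1\times10^{-4}$ and $S\ge2.6\times10^{-7}$, and Eq.~(\ref{eq:kS}) gives
\begin{equation}
f_a<4.5\times10^{7}\GeV .
\label{eq:induced}
\end{equation}

For larger $\Lambda$ we turn to Mercury. Ranging to MESSENGER determines the total precession to $\pm0.0015''$ per century and gives $\beta-1=(-2.7\pm3.9)\times10^{-5}$ for the post-Newtonian parameter $\beta$ \cite{Park}. We allow an anomalous advance of $0.003''$ per century, twice the amount corresponding to the $2\sigma$ limit on $\beta$. This is $\Delta\omega<3.5\times10^{-11}$, and Eq.~(\ref{eq:omega}) gives
\begin{equation}
f_a<\Lambda\times\frac{0.031\km}{Q_\odot}.
\label{eq:merc}
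\end{equation}
With Eq.~(\ref{eq:Qsun}), this is $f_a<6.3\times10^7\GeV$ for $\Lambda\le10^{15}\GeV$. With $Q_\odot\ge b\Lambda_\odot/\sqrt{\rho_c}$ from Eq.~(\ref{eq:main}), it is
\begin{equation}
\boxed{\;f_a<\frac{4.2\times10^{9}\GeV}{x_\odot\,b},\qquad b=x_\odot^2\sin b ,\;}
\label{eq:sun}
\end{equation}
for $3\times10^{14}\GeV\le\Lambda<\Lambda_\odot$. Table~\ref{tab} collects the limits.

\begin{table}
\caption{\label{tab}Upper limits on $f_a$ for arbitrary nucleon coupling $\kappa$, within the range (\ref{eq:window}). Here $\Lambda=f_a/\sqrt\kappa$, and a body is a source when $x>1$. The limit quoted in Ref.~\cite{Poddar} is $9.85\times10^6\GeV$, for $x_\oplus\gg1$ and $m_a\lesssim10^{-18}\eV$.}
\begin{tabular}{lccc}
\hline
Condition & $m_a$ (eV) & Data & $f_a$ (GeV)\\
\hline
$\Lambda\le10^{13}\GeV$ & $\le10^{-18}$ & MICROSCOPE & $<9.1\times10^{2}$\\
$x_\oplus\ge1.2$ & $\le10^{-18}$ & MICROSCOPE & $<1.3\times10^{4}$\\
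$x_\oplus\ge1$ & $\le10^{-18}$ & MICROSCOPE & $<8.8\times10^{4}$\\
$x_\oplus\ge1.2$ & $\le10^{-14}$ & MICROSCOPE & $<1.9\times10^{4}$\\
$x_\oplus\ge1.2$ & $\le10^{-13}$ & MICROSCOPE & $<4.7\times10^{5}$\\
$\Lambda\le10^{15}\GeV$ & $\le10^{-18}$ & MICROSCOPE and Mercury & $<6.3\times10^{7}$\\
$x_\odot\ge1.2$ & $\le10^{-18}$ & MICROSCOPE and Mercury & $<2.5\times10^{9}$\\
\hline
\end{tabular}
\end{table}

The MICROSCOPE limits scale as $|\Delta\zeta|^{-1/2}$. If the axion acts through the light quark masses, nuclear binding raises $|\Delta\zeta|$ to about $0.04$ \cite{Berge}, and they become about seven times stronger. They would not apply to an exactly universal coupling. The Mercury limit does not rely on a difference in composition.

An axion that also has derivative nucleon couplings of the usual size $1/f_a$ must satisfy $f_a\gtrsim4\times10^8\GeV$ because of supernova cooling (see Ref.~\cite{Hook}). For such an axion, Table~\ref{tab} excludes every $\Lambda\le10^{15}\GeV$ in the range (\ref{eq:window}) when $m_a\le10^{-18}\eV$, however small $\kappa$ is.

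\section{Implications for axionic fuzzy dark matter}
\label{sec8}

Our limits apply only when a body is sourced. Positivity of the nucleon mass requires $\kappa\,u(\pi)<1$, so $\kappa<1/2$ and $\Lambda>\sqrt2f_a$. The standard value $f_a\sim10^{17}\GeV$ therefore has $\Lambda>\Lambda_\odot$ for every allowed $\kappa$, by Eq.~(\ref{eq:scales}). Neither the Sun nor the Earth is then a source. The absence of hair cannot show that this candidate is decoupled from nucleons, as was concluded in Ref.~\cite{Poddar}.

A constraint does follow for FDM with a smaller decay constant, whatever its production mechanism. To redshift as matter by matter--radiation equality, the field must be trapped in its potential at that time (see, e.g., Ref.~\cite{Dror}). The dark matter density is then $0.38\eV^4$, while the height of the potential is $m_a^2f_a^2v(\pi)\le\pi^2m_a^2f_a^2/2$. Hence
\begin{equation}
f_a>2.7\times10^{12}\GeV\times\frac{10^{-22}\eV}{m_a}.
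\label{eq:fdm}
\end{equation}
For $10^{-22}\eV\le m_a\le10^{-19}\eV$ this places $\Lambda$ inside the range (\ref{eq:window}) automatically. It also keeps the local oscillation amplitude of $\theta$ below $10^{-2}$. We neglect this oscillation, whose cross term with the static hair averages to zero away from orbital resonances.

In this mass range Eq.~(\ref{eq:fdm}) conflicts with the last line of Table~\ref{tab}. Such an axion must therefore have $x_\odot<1.2$, which gives
\begin{equation}
\Lambda>6.4\times10^{15}\GeV,\qquad \kappa<\Big(\frac{f_a}{6.4\times10^{15}\GeV}\Big)^2 .
\end{equation}
For example, $\kappa<2.5\times10^{-6}$ at $f_a=10^{13}\GeV$. If the axion couples to gluons and makes up the local dark matter, the search for an oscillating neutron electric dipole moment \cite{Abel} is much stronger, and we claim no improvement in that case.

\section{Conclusions}
\label{sec9}

We have bounded the axion hair of a celestial body from above and below, using the nonlinear field equation and only coarse information about the density. The bound holds down to the threshold for sourcing, where the solar field keeps the hair of the Earth finite.

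For $m_a\le10^{-18}\eV$, an axion sourced by the Earth must have $f_a<8.8\times10^4\GeV$, and $f_a<9.1\times10^2\GeV$ if the hair is saturated. An axion sourced by the Sun with $x_\odot\ge1.2$ must have $f_a<2.5\times10^9\GeV$. These results assume the shape conditions (\ref{eq:shape}), a field in its ground state, and the range (\ref{eq:window}).

At QCD strength, $\kappa\simeq10^{-2}$, sourcing by these bodies was already excluded \cite{Hook}. The newly excluded region is that of weak CP conserving couplings, down to $\kappa\sim10^{-20}$, where nuclei and stars are essentially unchanged. The limits on $f_a$ will improve as the square root of the precision of future free fall and ranging experiments.

\begin{thebibliography}{99}
\bibitem{Hu} W. Hu, R. Barkana and A. Gruzinov, Phys. Rev. Lett. \textbf{85}, 1158 (2000).
\bibitem{Hui} L. Hui, J. P. Ostriker, S. Tremaine and E. Witten, Phys. Rev. D \textbf{95}, 043541 (2017).
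\bibitem{Hook} A. Hook and J. Huang, JHEP \textbf{06}, 036 (2018), arXiv:1708.08464.
\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, Phys. Rev. Lett. \textbf{70}, 2220 (1993); Phys. Rev. D \textbf{54}, 1474 (1996).
\bibitem{Poddar} T. K. Poddar, ``Constraints on axionic fuzzy dark matter from light bending and Shapiro time delay,'' arXiv:2104.09772.
\bibitem{Balkin} R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, Phys. Rev. D \textbf{109}, 095032 (2024), arXiv:2211.02661.
\bibitem{Zhang} J. Zhang \textit{et al.}, Phys. Rev. Lett. \textbf{127}, 161101 (2021).
\bibitem{Yin} Z. Yin, S. Balaji, M. Fairbairn and D. J. E. Marsh, arXiv:2607.25631.
\bibitem{Bartnick} K. Bartnick, K. Springmann, S. Stelzl and A. Weiler, arXiv:2509.25305.
\bibitem{Delaunay} C. Delaunay, M. Geller, Z. Heller-Algazi, G. Perez and K. Springmann, arXiv:2507.12514.
\bibitem{Hees} A. Hees, O. Minazzoli, E. Savalle, Y. V. Stadnik and P. Wolf, Phys. Rev. D \textbf{98}, 064051 (2018), arXiv:1807.04512.
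\bibitem{Burrage} C. Burrage, A. Macdonald and E. Todarello, arXiv:2605.28248.
\bibitem{Banerjee} A. Banerjee, S. Mukherjee and S. Stelzl, ``Running out of Field Range: Nonlinear Sourcing of Light Scalars,'' arXiv:2611.14473.
\bibitem{Sattinger} D. H. Sattinger, Indiana Univ. Math. J. \textbf{21}, 979 (1972).
\bibitem{PREM} A. M. Dziewonski and D. L. Anderson, Phys. Earth Planet. Inter. \textbf{25}, 297 (1981).
\bibitem{SSM} J. N. Bahcall, A. M. Serenelli and S. Basu, Astrophys. J. Lett. \textbf{621}, L85 (2005).
\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature \textbf{425}, 374 (2003).
\bibitem{Berge} J. Berg\'e, P. Brax, G. M\'etris, M. Pernot-Borr\`as, P. Touboul and J.-P. Uzan, Phys. Rev. Lett. \textbf{120}, 141101 (2018), arXiv:1712.00483.
\bibitem{Touboul} P. Touboul \textit{et al.}, Phys. Rev. Lett. \textbf{129}, 121102 (2022), arXiv:2209.15487.
\bibitem{Park} R. S. Park, W. M. Folkner, A. S. Konopliv, J. G. Williams, D. E. Smith and M. T. Zuber, Astron. J. \textbf{153}, 121 (2017).
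\bibitem{Dror} J. A. Dror and J. M. Leedom, Phys. Rev. D \textbf{103}, 115030 (2021).
\bibitem{Abel} C. Abel \textit{et al.}, Phys. Rev. X \textbf{7}, 041034 (2017).
\end{thebibliography}

\end{document}
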